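\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\renewcommand\thetable{\Roman{table}}

\newcommand\CM{\mathbb{C}}
\newcommand\Pb{\mathbf{P}}
\newcommand\ZC{\mathcal{Z}}
\newcommand\IC{\mathcal{I}}
\newcommand\RC{\mathcal{R}}
\newcommand\finl{~$\blacksquare$}

\begin{document}

\title[Bonnaf\'e's singular surfaces, by hand]{Bonnaf\'e's surfaces with many singularities\\ of type $D_4$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine without a computer all the singularities of Bonnaf\'e's surfaces of degree $8k$ attached to the reflection group $G_{32}$, among them the surface of degree $24$ with $1440$ points of type $D_4$.
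\end{abstract}

\maketitle

Many of the most singular surfaces known in $\Pb^3(\CM)$ have a large group of symmetries~\cite{barth}, \cite{endrass}, \cite{sarti}, \cite{320}. By a computer search through the invariants of complex reflection groups, Bonnaf\'e~\cite{1440}, \cite{bonnafe} found surfaces whose number of $D_4$ points comes close to Miyaoka's bound~\cite{miyaoka}. His main theorem~\cite[Theorem~6.2]{bonnafe} concerns an explicit octic form $g$ and the surfaces $\ZC(g[k])$ with equation $g(x_1^k,x_2^k,x_3^k,x_4^k)=0$. It states that they are irreducible and that:
\begin{itemize}
\item[(a)] The singular locus of $\ZC(g)$ consists of $44$ points of type $D_4$.
\item[(b)] For all $k\ge 1$, that of $\ZC(g[k])$ is finite and includes $44k^3$ points of type $D_4$.
\item[(c)] That of $\ZC(g[2])$ consists of $24$ points of type $A_1$, $96$ of type $A_2$ and $352$ of type $D_4$.
\item[(d)] That of $\ZC(g[3])$ consists of $1440$ points of type $D_4$.
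\end{itemize}
The only proof we know of computes the singular schemes with {\sc Magma} and identifies their points, over number fields, with {\sc Magma} and {\sc Singular}.

We give a short proof which can be checked by hand, and which describes all the singularities for every $k$ (Theorem~\ref{theo:main}). The form $g[3]$ is an invariant of $G_{32}$. The chain rule forces its singular points onto the $40$ reflecting planes, and then onto $12$ lines in each plane. On such a line one sees $6$ double roots, each lying on $2$ planes, whence
$$1440=\frac{40\cdot 12\cdot 6}{2}.$$
The other values of $k$ are deduced from $k=3$. No elimination is needed, and in the degree $24$ case the type $D_4$ is read off from two first derivatives of $g$.

The proof ends in Section~\ref{sec:g32}. For completeness we also prove by hand the other existence results announced in the introduction of~\cite{bonnafe}: a curve of degree $18$ with $36$ points of type $E_6$ (Example~\ref{ex:e6}), a curve of degree $14$ with $42$ cusps (Proposition~\ref{prop:42}), and irreducible surfaces of degrees $8$ and $12$ with at least $48$ and $160$ points of type $D_4$ (Proposition~\ref{prop:48}). The main theorem does not depend on them. We do not reprove the tables of~\cite{bonnafe}, nor the absence of further singular points on these last two surfaces.

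The ingredients have earlier sources. Endra\ss~\cite{endrass} and Sarti~\cite{sarti} locate singular points on planes of symmetry and on fixed lines. Expanding invariants of $G_{32}$ in those of $G_{25}$ is Maschke's method~\cite{maschke}. Pulling back by $x_i\mapsto x_i^k$ is a classical device, by which Bonnaf\'e passes from (a) to (b); we also use it in the opposite direction. The Igusa quartic is used in~\cite{hhkmss} to describe another $G_{29}$-invariant surface of degree $12$.

\section{Notation and classical facts}

If $\varphi\in\CM[x_1,\dots,x_n]$ is homogeneous, $\ZC(\varphi)\subset\Pb^{n-1}(\CM)$ is the hypersurface $\varphi=0$. Its singular points are the points where $\varphi$ and $d\varphi$ vanish. We put $\pi_k(x_1,\dots,x_n)=(x_1^k,\dots,x_n^k)$ and $\varphi[k]=\varphi\circ\pi_k$. Local equations are analytic. The surface singularities $A_1$, $A_2$, $D_4$ have equations $x^2+y^2+z^2$, $x^3+y^2+z^2$, $x^3+y^3+z^2$. For curves, a cusp is $x^3+z^2$ and $E_6$ is $x^3+z^4$.

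Two surfaces in $\Pb^3(\CM)$ meet along a curve, so a surface with finitely many singular points is irreducible. Likewise, a plane curve whose singular points are isolated and unibranch is irreducible.

\subsection{Invariants}
Let $G\subset\mathbf{GL}_n(\CM)$ be a finite group generated by reflections. We call its reflecting hyperplanes \emph{mirrors}. Its ring of invariants is freely generated by $n$ forms $f_1,\dots,f_n$, called \emph{fundamental invariants}, whose only common zero is the origin~\cite{st}. Their Jacobian determinant vanishes exactly on the union of the mirrors~\cite{steinberg}, \cite[Chapter~9]{lt}.

\subsection{The groups $G_{32}$ and $G_{25}$}\label{sub:groups}
Let $\RC$ be the set of the $40$ linear forms
\begin{gather*}
\sqrt{-3}\,x_i\qquad(1\le i\le 4),\\
x_1+\alpha x_2+\beta x_3,\quad x_1-\alpha x_2-\beta x_4,\quad
x_1-\alpha x_3+\beta x_4,\quad x_2-\alpha x_3-\beta x_4,
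\end{gather*}
where $\alpha^3=\beta^3=1$. Let $W$ be generated by the unitary reflections of order $3$ in their kernels. Let $W'$ be the subgroup defined in the same way by the $12$ forms not involving $x_4$; it fixes $x_4$ and acts on $x_1,x_2,x_3$. We use the following classical facts (see~\cite{maschke}, \cite{st}, \cite[Chapter~12]{coxeter}, \cite[\S5.2]{cm}, \cite[\S4]{ad}).
\begin{itemize}
\item[$\bullet$] The group $W$ is $G_{32}$, and its fundamental invariants have degrees $12$, $18$, $24$, $30$. Its mirrors are the $40$ kernels. It permutes the elements of $\RC$ transitively, up to sixth roots of unity.
\item[$\bullet$] The group $W'$ is $G_{25}$. Its mirrors are the corresponding $12$ lines of $\Pb^2(\CM)$, which it permutes transitively. It has fundamental invariants $A[3]$, $B[3]$, $C[3]$, where
\begin{align*}
A&=x_1^2+x_2^2+x_3^2-10(x_1x_2+x_1x_3+x_2x_3),\\
B&=(x_1-x_2)(x_2-x_3)(x_3-x_1),\\
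C&=(x_1+x_2+x_3)\bigl((x_1+x_2+x_3)^3+216\,x_1x_2x_3\bigr).
\end{align*}
\end{itemize}
At the point $(t,t^{-1},0)$, with $u=t^2+t^{-2}$, we have
\begin{equation}\label{eq:abc}
A=u-10,\qquad B^2=u-2,\qquad C=(u+2)^2.
\end{equation}

\section{Strategy for locating and identifying the singular points}

Our first lemma says where the singular points are, and the second gives their type.

\begin{lem}\label{lem:mirror}
Let $f_1,\dots,f_n$ be fundamental invariants of a reflection group, and let $\varphi=\Phi(f_1,\dots,f_n)$ be homogeneous. If the polynomial $\Phi$ has no critical point in $\CM^n\setminus\{0\}$, then every singular point of $\ZC(\varphi)$ lies on a mirror.
\end{lem}

\begin{proof}
Outside the mirrors, $(f_1,\dots,f_n)$ is a local isomorphism to $\CM^n\setminus\{0\}$, so $d\varphi\neq0$.
\end{proof}

For $1\le r\le n$, let $T_r\subset\Pb^{n-1}(\CM)$ be the torus of points whose non-zero coordinates are exactly the first $r$. The map $\pi_k:T_r\to T_r$ is an unramified covering of degree $k^{r-1}$.

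\begin{lem}\label{lem:local}
Let $P\in T_r\cap\ZC(\varphi)$, and let $\psi(z_1,\dots,z_{r-1})$ be the germ of $\varphi|_{T_r}$ at $P$, in the chart $x_1=1$. Assume that $\partial\varphi/\partial x_j(P)\ne0$ for all $j>r$. Then, at each point of $\pi_k^{-1}(P)$, the hypersurface $\ZC(\varphi[k])$ has local equation
$$\psi(z_1,\dots,z_{r-1})+y_{r+1}^k+\dots+y_n^k.$$
\end{lem}

\begin{proof}
Near $P$ we have $\varphi=\psi+\sum_{j>r}u_jx_j$, where the $u_j$ are units. Take as coordinates the $z_i\circ\pi_k$ and the $y_j=(u_j\circ\pi_k)^{1/k}x_j$.
\end{proof}

Here is the method in its simplest case.

\begin{exemple}[A curve of degree $18$ with $36$ points of type $E_6$]\label{ex:e6}
Let $\varphi=384B^2+4AC-A^3$. As a polynomial in $A,B,C$, it has no critical point but $0$. So the singular points of $\ZC(\varphi[3])$ lie on the $12$ mirrors of $W'$, and it suffices to examine the mirror $x_3=0$. By~\eqref{eq:abc}, $\varphi(t,t^{-1},0)=3(u-2)^2(u+6)$, that is,
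$$\varphi(x_1,x_2,0)=3(x_1-x_2)^4(x_1^2+6x_1x_2+x_2^2).$$
A singular point is a multiple root of the restriction, so the only candidates are the three points $[1:\alpha:0]$ with $\alpha^3=1$. Since $\varphi(1,1,x_3)=-12288\,x_3+O(x_3^2)$, they have type $E_6$ by Lemma~\ref{lem:local}. They lie on no other mirror. Hence $\ZC(\varphi[3])$ has exactly $12\cdot3=36$ singular points, all of type $E_6$, and it is irreducible.\finl
\end{exemple}

\section{The surfaces attached to $G_{32}$}\label{sec:g32}

We recall the definition of $g$ from~\cite[\S6]{bonnafe}. Let $W_1$ be the group generated by the maps $s_1$, $s_2$, $s_3$ which send $(x_1,x_2,x_3,x_4)$ respectively to
$$(x_2,x_1,x_3,-x_4),\qquad(x_1,x_3,x_2,-x_4),\qquad(-x_1,x_2,x_4,x_3).$$
For a partition $\lambda$ with at most four parts, let $m_\lambda$ be the sum of the $W_1$-orbit of the monomial $x^\lambda$. For example,
\begin{align*}
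m_{211}={}&x_1^2(x_2x_3+x_2x_4-x_3x_4)+x_2^2(x_1x_3-x_1x_4+x_3x_4)\\
&+x_3^2(x_1x_2+x_1x_4-x_2x_4)-x_4^2(x_1x_2+x_1x_3+x_2x_3).
\end{align*}
Bonnaf\'e's octic is
\begin{align*}
g={}&m_8-6m_{62}-14m_{44}-60m_{611}+2240m_{521}+10180m_{431}\\
&+40412m_{422}+111980m_{332}-23440m_{4211}+154704m_{2222}.
\end{align*}
Its coefficients are explained by two power sums.

\begin{prop}\label{prop:inv}
The form $g[3]$ is a linear combination of $\sum_{\ell\in\RC}\ell^{24}$ and $\bigl(\sum_{\ell\in\RC}\ell^{12}\bigr)^2$. In particular, it is $W$-invariant.
\end{prop}

\begin{proof}
Let $n\in\{4,8\}$. Both $W$ and $W_1$ permute $\RC$ up to sixth roots of unity, so they fix $\sum\ell^{3n}$. Summing over $\alpha$ and $\beta$ shows that $\sum\ell^{3n}=9\,p_n[3]$ for a $W_1$-invariant form $p_n$. With $M_\lambda=(3n)!/\prod(3\lambda_i)!$, the coefficient of $x^\lambda$ in $p_n$ is
$$3^{3n/2-2}+3,\qquad(1+(-1)^{\lambda_2})M_\lambda,\qquad M_\lambda\qquad\text{or}\qquad0,$$
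according as $\lambda$ has $1$, $2$, $3$ or $4$ parts. Put $p=p_8/532$ and
$$f=p_4/84=m_4+22m_{22}+220m_{211}.$$
We claim that $2189\,g=25\,p-586\,f^2$. By $W_1$-invariance, it suffices to compare the coefficients of the $x^\lambda$. For $\lambda=71$, $53$, $5111$, $3311$, $3221$ they vanish on both sides, because $s_3$ or $s_2$ sends $x^\lambda$ to $-x^\lambda$. The ten others are compared in Table~\ref{tab}.
\end{proof}

\begin{table}[ht]
$$\begin{array}{|c|r|r@{{}={}}r|r|}
\hline
\lambda & p & \multicolumn{2}{c|}{f^2} & (25p-586f^2)/2189\\
\hline
8 & 111 & 1^2 & 1 & 1\\
62 & 506 & 2\cdot22 & 44 & -6\\
44 & 10166 & 2+22^2 & 486 & -14\\
611 & 5060 & 2\cdot220 & 440 & -60\\
521 & 206448 & 2\cdot220 & 440 & 2240\\
431 & 1118260 & 2\cdot22\cdot220 & 9680 & 10180\\
422 & 4696692 & 2\cdot22+2\cdot22^2+220^2 & 49412 & 40412\\
332 & 12300860 & 2\cdot22\cdot220+2\cdot220^2 & 106480 & 111980\\
4211 & 0 & 2\cdot220-2\cdot22\cdot220+2\cdot220^2 & 87560 & -23440\\
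2222 & 0 & 6\cdot22^2-12\cdot220^2 & -577896 & 154704\\
\hline
\end{array}$$
\caption{Coefficients of $x^\lambda$}\label{tab}
\end{table}

\begin{theo}\label{theo:main}
Let $k\ge1$. The surface $\ZC(g[k])$, of degree $8k$, is irreducible. It contains:
\begin{itemize}
\item[(i)] $44k^3$ points with no zero coordinate and local equation $x^3+y^3+z^2$;
\item[(ii)] $24k^2$ points with one zero coordinate and local equation $x^3+y^k+z^2$;
\item[(iii)] $12k$ points with two zero coordinates and local equation $x^k+y^k+z^2$.
\end{itemize}
It is smooth at all its other points.
\end{theo}

\begin{rema}
This contains the statements (a)--(d) of the introduction. Statement (b) is immediate. For $k=1$, the points (ii) and (iii) are smooth, which gives (a). For $k=2$, they are $96$ points of type $A_2$ and $24$ of type $A_1$, which gives (c). For $k=3$, all $1188+216+36=1440$ points have type $D_4$.

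For $k=4$, we find the $432$ points whose type is left open in~\cite[\S6.E]{bonnafe}: there are $384$ of type $E_6$ and $48$ of type $\widetilde E_7$.\finl
\end{rema}

Besides Proposition~\ref{prop:inv}, the proof uses only the behaviour of $g$ to first order along the line $x_3=x_4=0$. First,
\begin{equation}\label{eq:line}
g(x_1,x_2,0,0)=(x_1^2+x_2^2)^2(x_1^4-8x_1^2x_2^2+x_2^4).
\end{equation}
This form has four simple roots and the two double roots $[1:\varepsilon]$, where $\varepsilon^2=-1$. Next, at $(1,\varepsilon,0,0)$,
\begin{equation}\label{eq:der}
\frac{\partial g}{\partial x_3}=-60(\varepsilon+\varepsilon^6)+2240(\varepsilon^2+\varepsilon^5)+10180(\varepsilon^3+\varepsilon^4)=8000(1-\varepsilon)\ne0.
\end{equation}
Applying $s_3$ shows that $\partial g/\partial x_4\neq0$ at these two points as well.

\subsection{Degree $24$}\label{sub:24}
Let $h=g(x_1,x_2,x_3,0)$, and let $S$ be the set of the six points $[x_1:x_2:0:0]$ with $x_1^6+x_2^6=0$. By~\eqref{eq:line}, \eqref{eq:der} and Lemma~\ref{lem:local}, they are $D_4$ points of $\ZC(g[3])$ and cusps of the plane curve $\ZC(h[3])$. By~\eqref{eq:line}, this curve has no other singular point on the line $x_3=0$. A point of $S$ lies on exactly two mirrors of $W$, namely $x_3=0$ and $x_4=0$, since the other $38$ meet the line $x_3=x_4=0$ at zeros of $x_1x_2(x_1^6-x_2^6)$.

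\medskip
\noindent\emph{The plane section.}
Since $h[3]$ is $W'$-invariant, $h=aA^4+bA^2C+cC^2+dAB^2$ for some scalars $a,b,c,d$. By~\eqref{eq:abc} and~\eqref{eq:line},
$$u^4-10u^2=a(u-10)^4+b(u-10)^2(u+2)^2+c(u+2)^4+d(u-10)(u-2).$$
Setting $u=10$ gives $c$, the coefficients of $u^4$ and $u^3$ give $a$ and $b$, and $u=0$ gives $d$:
$$288\,h=-67A^4+230A^2C+125C^2+28800AB^2.$$
The critical points of this polynomial in $A,B,C$ satisfy
$$AB=0,\qquad 23A^2+25C=0,\qquad-67A^3+115AC+7200B^2=0.$$
If $A\ne0$, then $B=0$ and $C/A^2$ is both negative and positive. So $A=0$, and then $B=C=0$. By Lemma~\ref{lem:mirror}, the singular points of $\ZC(h[3])$ lie on the $12$ mirrors of $W'$, all conjugate to $x_3=0$. They therefore form the set $W'\cdot S$. Each lies on just one of these lines, so there are $12\cdot6=72$ of them.

\medskip
\noindent\emph{The surface.}
By~\eqref{eq:line}, $g[3]$ is not a square. As the degrees of $W$ are $12$, $18$, $24$, $30$, it can be taken as the fundamental invariant of degree $24$. By Lemma~\ref{lem:mirror}, every singular point of $\ZC(g[3])$ lies on one of the $40$ mirrors of $W$, all conjugate to $x_4=0$.

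A singular point of the surface on $x_4=0$ is singular on $\ZC(h[3])$, so belongs to $W'\cdot S$. Conversely, the $72$ points of $W'\cdot S$ are, like those of $S$, points of type $D_4$ lying on exactly two mirrors. Hence $\ZC(g[3])$ has exactly $40\cdot72/2=1440$ singular points, all of type $D_4$.

\subsection{Degree $8k$}
Replace the entries $-1$ of $s_1$, $s_2$, $s_3$ by $k$-th roots of $-1$. The resulting matrices fix $g[k]$ and generate all permutations of the coordinate planes. So it suffices to study $\ZC(g[k])$ along $T_1$, $T_2$, $T_3$, $T_4$, counting $T_r$ with multiplicity $\binom4r$.

Let $\Sigma_r(k)$ be the set of points of $T_r$ where $g[k]|_{T_r}$ and its differential vanish. It contains the singular points of $\ZC(g[k])$ lying in $T_r$, and for $k=3$ it contains nothing else, by~\S\ref{sub:24}. Since $\pi_k$ is unramified on $T_r$,
$$\Sigma_r(k)=\pi_k^{-1}(\Sigma_r(1))\qquad\text{and}\qquad|\Sigma_r(k)|=k^{r-1}n_r,$$
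where $n_r=|\Sigma_r(1)|$. By~\eqref{eq:line}, $n_1=0$ and $n_2=2$. The two counts of~\S\ref{sub:24} now read
$$72=9n_3+3\cdot3n_2\qquad\text{and}\qquad1440=27n_4+4\cdot9n_3+6\cdot3n_2.$$
Hence $n_3=6$ and $n_4=44$. This gives the numbers $44k^3$, $4\cdot6k^2$ and $6\cdot2k$ of the theorem. It remains to find the local equations.

(i) The maps $\pi_3$ and $\pi_k$ are local isomorphisms on $T_4$. So the type $D_4$ passes from $\Sigma_4(3)$ to $\Sigma_4(1)$, and from there to $\Sigma_4(k)$.

(ii) Write $g=h+x_4h_1+x_4^2(\cdots)$, with $h_1\in\CM[x_1,x_2,x_3]$. Then $h_1[3]$ is $W'$-invariant, being the coefficient of $x_4^3$ in $g[3]$. It vanishes at no point of $S$, hence at none of the $72$ cusps. So at each point of $\Sigma_3(1)$, the curve $\ZC(h)$ has a cusp and $\partial g/\partial x_4\ne0$. Lemma~\ref{lem:local} applies with $\psi=x^3+z^2$.

(iii) By~\eqref{eq:line} and~\eqref{eq:der}, Lemma~\ref{lem:local} applies at both points of $\Sigma_2(1)$, with $\psi=z^2$.

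Finally, $\ZC(g[k])$ is irreducible because its singular locus is finite. Theorem~\ref{theo:main} is proved.\qed

\section{Complements}

\subsection{A curve of degree $14$}
The group $G_{24}$ has fundamental invariants $a$, $b$, $c$ of degrees $4$, $6$, $14$ whose Jacobian $J$, suitably scaled, satisfies Klein's relation~\cite{klein}, \cite[\S3]{mp}:
\begin{align*}
J^2={}&c^3+1728b^7+1008ab^4c-88a^2bc^2-60032a^3b^5\\
&+1088a^4b^2c+22016a^6b^3-256a^7c-2048a^9b.
\end{align*}

\begin{prop}\label{prop:42}
Let $F=c+8a^2b$. The curve $\ZC(F)$ is irreducible, and its singular locus consists of $42$ cusps.
\end{prop}

\begin{proof}
Substituting $c=F-8a^2b$ gives $J^2=\Delta(a,b,F)$, where
$$\Delta(a,b,0)=64b^3(27b^4-1064a^3b^2+112a^6),\qquad\frac{\partial\Delta}{\partial F}(a,0,0)=-256a^7.$$
Take the wedge product of $2J\,dJ=d\Delta$ with $da\wedge dF$ or with $da\wedge db$, and divide by $J$. This shows that the Jacobians of $(a,F,J)$ and $(a,b,J)$ are non-zero constant multiples of $\partial\Delta/\partial b$ and $\partial\Delta/\partial F$ respectively.

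At a singular point of $\ZC(F)$ we thus have $J=0$ and $\partial\Delta/\partial b=0$. So $b$ is a multiple root of $\Delta(a,\cdot,0)$, which forces $b=0$.

Conversely, let $F=b=0$ at some point. Then $a\neq0$, and the surface $a=1$ serves as a local chart of $\Pb^2(\CM)$. On it, $(b,J)$ are local coordinates, and Klein's relation reads $u_1F=J^2-u_2b^3$ with units $u_1,u_2$. So the point is a cusp, at which $\ZC(F)$ meets $\ZC(b)$ with multiplicity $2$. By B\'ezout's theorem, there are $14\cdot6/2=42$ such points. They are unibranch, so the curve is irreducible.
\end{proof}

\subsection{Surfaces of degrees $8$ and $12$}
Put $P_j=t_1^j+\dots+t_6^j$, and let $\IC\subset\Pb^5(\CM)$ be the Igusa quartic $P_1=P_2^2-4P_4=0$. Let $E\simeq(\mathbb{Z}/2)^4$ be the group acting on $\Pb^3(\CM)$ by even sign changes and double transpositions of the coordinates. It stabilizes no plane. It is classical that $\Pb^3(\CM)/E\simeq\IC$, that the quotient map $\tau$ is given by six quartic forms, and that $E$ acts freely over the smooth locus of $\IC$ (see~\cite[\S2]{eklund}, \cite[\S3]{hhkmss}). Let
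\begin{align*}
Q&=27(t_1^2+t_2^2+t_3^2)+54(t_4^2+t_5^2+t_6^2)-31(t_1+t_2+t_3)^2,\\
K&=50P_3+45t_6P_2-132t_6^3.
\end{align*}

\begin{prop}\label{prop:48}
The surfaces $\ZC(Q\circ\tau)$ and $\ZC(K\circ\tau)$, of degrees $8$ and $12$, are irreducible. They have respectively at least $48$ and $160$ points of type $D_4$.
\end{prop}

\begin{proof}
Near $o=[3:3:3:-2:-2:-5]$, parametrize the hyperplane $P_1=0$ by
$$t=(3+v_1,\ 3+v_2,\ 3+v_3,\ -2+s+z,\ -2+s-z,\ -5-2s),\qquad v_1+v_2+v_3=0.$$
Then $P_j$, $Q$, $K$ are polynomials in $s$, $q=\sum v_i^2$, $c=\sum v_i^3=3v_1v_2v_3$ and $w=z^2$. Modulo $(s,q,c,w)^2$,
\begin{gather*}
P_2\equiv60+12s+q+2w,\qquad P_3\equiv-60-126s+9q+c-12w,\\
P_4\equiv900+936s+54q+12c+48w.
\end{gather*}
With $\rho=24s+q$, this gives
$$P_2^2-4P_4\equiv-48(2\rho+c-w),\quad Q\equiv27(\rho+4w),\quad K\equiv25(9\rho+2c-42w).$$
So $\IC$ is smooth at $o$, with local coordinates $(v_1,v_2,z)$, and on $\IC$ the function $s$ vanishes to order at least $2$. Up to terms of order at least $4$, we have on $\IC$
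$$\rho=\tfrac12(w-c),\qquad Q=\tfrac{27}2(9z^2-3v_1v_2v_3),\qquad K=-\tfrac{125}2(15z^2+3v_1v_2v_3).$$
The binary cubic $v_1v_2v_3$ has distinct roots, so both sections have type $D_4$ at $o$ (see~\cite[Part~II]{agv}). Permuting $t_4,t_5,t_6$ gives $3$ such points for $Q$, and permuting $t_1,\dots,t_5$ gives $10$ for $K$. Each has $16$ preimages of the same type under $\tau$.

Now let $(d,N)=(8,48)$ or $(12,160)$. Each of the $N$ points lies on a single component of the surface. A component of degree $e$ contains at most $e(e-1)^2/6$ of them. Indeed, a $D_4$ point is an isolated intersection, of multiplicity $4+2=6$, of the component with two general polars~\cite[Chapter~II]{teissier}, and B\'ezout's inequality applies~\cite[\S12.3]{fulton}.

No component has degree $d-1$, since the remaining plane would be stable under $E$. If the surface were reducible, all components would thus have degree at most $d-2$, and convexity would give $6N\le(d-2)(d-3)^2+2$. This says $288\le152$ or $960\le812$, which is false.
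\end{proof}

\begin{thebibliography}{HHKMSS}

\bibitem[AGV]{agv} {\sc V. I. Arnold, S. M. Gusein-Zade \& A. N. Varchenko}, {\it Singularities of differentiable maps}, Vol.~I, Birkh\"auser, 1985.

\bibitem[ArDo]{ad} {\sc M. Artebani \& I. Dolgachev}, {\it The Hesse pencil of plane cubic curves}, Enseign. Math. {\bf 55} (2009), 235--273.

\bibitem[Bar]{barth} {\sc W. Barth}, {\it Two projective surfaces with many nodes, admitting the symmetries of the icosahedron}, J. Algebraic Geom. {\bf 5} (1996), 173--186.

\bibitem[Bon1]{1440} {\sc C. Bonnaf\'e}, {\it A surface of degree $24$ with $1440$ singularities of type $D_4$}, {\tt arXiv:1804.08388}.

\bibitem[Bon2]{bonnafe} {\sc C. Bonnaf\'e}, {\it Some singular curves and surfaces arising from invariants of complex reflection groups}, Exp. Math. {\bf 30} (2021), 429--440. We follow the numbering of {\tt arXiv:1807.01056}.

\bibitem[Bon3]{320} {\sc C. Bonnaf\'e}, {\it A dodecic surface with $320$ cusps}, {\tt arXiv:2511.01322}.

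\bibitem[CoMo]{cm} {\sc G. Cousin \& D. Moussard}, {\it Finite braid group orbits in $\mathrm{Aff}(\CM)$-character varieties of the punctured sphere}, {\tt arXiv:1604.04234}.

\bibitem[Cox]{coxeter} {\sc H. S. M. Coxeter}, {\it Regular complex polytopes}, Cambridge University Press, 1974.

\bibitem[Ekl]{eklund} {\sc D. Eklund}, {\it Curves on Heisenberg invariant quartic surfaces in projective $3$-space}, {\tt arXiv:1010.4058}.

\bibitem[End]{endrass} {\sc S. Endra\ss}, {\it A projective surface of degree eight with $168$ nodes}, J. Algebraic Geom. {\bf 6} (1997), 325--334.

\bibitem[Ful]{fulton} {\sc W. Fulton}, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem[HHKMSS]{hhkmss} {\sc K. Hanumanthu, J. Huizenga, J. Kettinger, \L. Merta, T. Szemberg \& J. Szpond}, {\it Waldschmidt constants and invariant geometry for exceptional rank-four complex reflection groups}, {\tt arXiv:2611.13108}.

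\bibitem[Kle]{klein} {\sc F. Klein}, {\it Ueber die Transformation siebenter Ordnung der elliptischen Functionen}, Math. Ann. {\bf 14} (1879), 428--471.

\bibitem[LeTa]{lt} {\sc G. I. Lehrer \& D. E. Taylor}, {\it Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem[MaPr]{mp} {\sc D. Markushevich \& Yu. G. Prokhorov}, {\it Klein's group defines an exceptional singularity of dimension $3$}, {\tt arXiv:math/9805004}.

\bibitem[Mas]{maschke} {\sc H. Maschke}, {\it Aufstellung des vollen Formensystems einer quatern\"aren Gruppe von $51840$ linearen Substitutionen}, Math. Ann. {\bf 33} (1889), 317--344.

\bibitem[Miy]{miyaoka} {\sc Y. Miyaoka}, {\it The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. {\bf 268} (1984), 159--171.

\bibitem[Sar]{sarti} {\sc A. Sarti}, {\it Pencils of symmetric surfaces in $\Pb_3$}, J. Algebra {\bf 246} (2001), 429--452.

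\bibitem[ShTo]{st} {\sc G. C. Shephard \& J. A. Todd}, {\it Finite unitary reflection groups}, Canad. J. Math. {\bf 6} (1954), 274--304.

\bibitem[Ste]{steinberg} {\sc R. Steinberg}, {\it Invariants of finite reflection groups}, Canad. J. Math. {\bf 12} (1960), 616--618.

\bibitem[Tei]{teissier} {\sc B. Teissier}, {\it Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque {\bf 7--8} (1973), 285--362.

\end{thebibliography}

\end{document}
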